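\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}^n_\kappa}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{Saturation of a nonlocal eigenvalue on spheres,\\ hyperbolic spaces and Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The lowest Dirichlet eigenvalue of $u\mapsto-\Delta u+\alpha\int u$ is minimised over the open sets of prescribed volume in a sphere or a hyperbolic space of dimension $n\geq2$.
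One geodesic ball is shown to be optimal up to an explicit critical value of $\alpha$, and two equal balls beyond it. Up to null sets, there are no other minimisers.
This proves a conjecture of Kaj\'ant\'o and Krist\'aly for every volume, and extends the Euclidean theorem of Brandolini, Freitas, Nitsch and Trombetti.
The same lower bound holds on every manifold satisfying the isoperimetric inequality of a space form, in particular under a positive lower bound on the Ricci curvature.
The main step is a volume inequality for a ratio of contiguous Gauss hypergeometric functions, which we derive from a first order differential equation in the Pr\"ufer angle.
Sharp bounds for the twisted eigenvalue, and for the resolvent beyond its first pole, follow.
\end{abstract}

\section{Introduction and motivation}

This paper determines which sets of prescribed volume in a space of constant curvature minimise the nonlocal eigenvalue
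\begin{equation}\label{eq:Lambda}
\Lambda(\Omega,\alpha)=\min_{u\in H^1_0(\Omega)\setminus\{0\}}
\frac{\int_\Omega|\nabla u|^2\,\dd\m+\alpha\left(\int_\Omega u\,\dd\m\right)^2}{\int_\Omega u^2\,\dd\m},
\qquad \alpha\in\R .
\end{equation}
Here $\Omega$ is a nonempty bounded open subset of a complete Riemannian manifold $M$ of dimension $n\geq2$, and $\m$ is a positive constant multiple of the Riemannian volume. The minimum is attained because $H^1_0(\Omega)$ embeds compactly in $L^2(\Omega)$. Every minimiser solves
\begin{equation}\label{eq:EL}
-\Delta u+\alpha\int_\Omega u\,\dd\m=\Lambda(\Omega,\alpha)\,u\quad\text{in }\Omega .
\end{equation}

The model space $\M$ is the complete simply connected $n$-manifold of constant curvature $\kappa\in\R$, with its Riemannian volume. Let $\sn$ be the solution of $y''+\kappa y=0$ with $y(0)=0$ and $y'(0)=1$, and let $\cs=\sn'$. Put $L=\pi/\sqrt\kappa$ if $\kappa>0$ and $L=\infty$ otherwise. A geodesic ball $B_r\subset\M$ of radius $r<L$ has perimeter and volume
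\[
A(r)=|\mathbb{S}^{n-1}|\sn^{n-1}(r)\qquad\text{and}\qquad V(r)=\int_0^rA ,
\]
and $V(L)$ is the volume of $\M$. We write $B(v)$ for a ball of volume $v$ in $\M$, $\lambda_1\leq\lambda_2\leq\cdots$ for Dirichlet eigenvalues, and $\beta(v)=\lambda_1(B(v))$. The function $\beta$ is continuous and strictly decreasing on $(0,V(L))$.

For $R\in(0,L)$ and $\lambda=\lambda_1(B_R)$, let $\varphi$ be the solution on $[0,L)$ of
\begin{equation}\label{eq:phi}
(A\varphi')'+\lambda A\varphi=0,\qquad \varphi(0)=1,\quad\varphi'(0)=0 .
\end{equation}
Its first zero is $R$, and $\varphi'<0$ on $(0,R]$. The function at the centre of the problem is $h=-\varphi'/\varphi$. For $\kappa\neq0$ it is a ratio of contiguous Gauss hypergeometric functions:
\begin{equation}\label{eq:h}
h(r)=\frac{\lambda\sn(r)}{n}\,
\frac{{}_2F_1\!\left(p+1,p'+1;\frac n2+1;\frac{1-\cs(r)}2\right)}
{{}_2F_1\!\left(p,p';\frac n2;\frac{1-\cs(r)}2\right)},
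\qquad p+p'=n-1,\quad pp'=-\frac\lambda\kappa .
\end{equation}

Operators like the one in \eqref{eq:EL} arise from the linearisation of nonlocal reaction-diffusion equations \cite{Freitas}. For $\alpha=0$, minimising \eqref{eq:Lambda} is the Faber--Krahn problem. The limit $\alpha\to\infty$ gives the \emph{twisted eigenvalue} $\lambda^T(\Omega)$, the minimum of the usual Rayleigh quotient over functions of mean zero. It appears in the stability theory of constant mean curvature immersions \cite{BB}. Freitas and Henrot \cite{FH} proved that in $\R^n$ two equal balls minimise $\lambda^T$; see \cite{BHMP,SZ} for weighted versions and for other constraints.

Brandolini, Freitas, Nitsch and Trombetti \cite{BFNT} solved the Euclidean problem for all $\alpha$. The least eigenvalue increases with $\alpha$ up to a finite critical value and is constant afterwards, that is, it \emph{saturates}. At the critical value the optimal set jumps from one ball to two equal balls.

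Kaj\'ant\'o and Krist\'aly \cite{KK} studied the Riemannian problem, reduced it by symmetrisation to pairs of balls in $\M$, and conjectured that saturation persists \cite[Conjecture~5.2]{KK}. They also isolated a sufficient condition \cite[Condition~5.5]{KK}. In the corrected form given in \cite{BRS}, it asks that, whenever $V(R)<V(\rho)<2V(R)$, the system
\begin{equation}\label{eq:system}
h(r_-)^2=h(r_+)^2,\qquad V(r_-)+V(r_+)=V(\rho),\qquad 0\leq r_-<R<r_+,
\end{equation}
have no solution. They verified their condition when $B_R$ is a hemisphere and gave numerical evidence in other cases. The closest later work is by Baricz, Rudrappa and Singh \cite{BRS}, who showed that $h^2$ is monotone on each side of its pole at $R$. This excludes solutions of \eqref{eq:system} for part of the range of $r_-$, but leaves the condition and the conjecture open. We prove both.

To pass from $M$ to $\M$ we use symmetrisation, and we recall what is needed. Let $\Per$ denote the perimeter, multiplied by the same constant as the volume. We assume that
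\begin{equation}\label{eq:iso}
\Per(E)\geq A\big(V^{-1}(\m(E))\big)\quad\text{for every bounded Borel set $E\subset M$ with }0<\m(E)<V(L).
\end{equation}
This holds for $M=\M$, with equality only for balls, up to null sets \cite[\S10]{BZ}. Other examples are listed in \S\ref{sec:particular}.

Let $\m(\Omega)<V(L)$, let $w\in H^1_0(\Omega)$ be nonnegative and nonzero, and put $\mu(\tau)=\m\{w>\tau\}$. Denote by $w^*$ the radially nonincreasing function on $\M$ with the same distribution function $\mu$. The P\'olya--Szeg\H{o} principle states that, under \eqref{eq:iso}, $w^*\in H^1_0(B(\mu(0)))$ and
\begin{equation}\label{eq:PS}
\int_\Omega|\nabla w|^2\,\dd\m\geq\int_0^{\sup w}\frac{\Per(\{w>\tau\})^2}{|\mu'(\tau)|}\,\dd\tau
\geq\int_0^{\sup w}\frac{A\big(V^{-1}(\mu(\tau))\big)^2}{|\mu'(\tau)|}\,\dd\tau=\int_{\M}|\nabla w^*|^2 .
\end{equation}
This is the classical coarea argument; see \cite{Baernstein,BM,BrZ,MS}. If $M=\M$ and the two ends of \eqref{eq:PS} agree, then almost every set $\{w>\tau\}$ is a ball up to a null set. Hence so is their increasing union $\{w>0\}$.

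Section~\ref{sec:volume} concerns the function $h$ only. We take the Pr\"ufer angle of \eqref{eq:phi} as the independent variable (Proposition~\ref{prop:angle}) and find an auxiliary function satisfying a closed first order equation (Proposition~\ref{prop:diff}). This leads to the volume inequality of Theorem~\ref{thm:volume}, and to the incompatibility of \eqref{eq:system} in Theorem~\ref{thm:compare}.

Section~\ref{sec:optimal} solves the minimisation problem. The critical value of $\alpha$ is computed in \S\ref{sec:explicit}. In \S\ref{sec:saturation} we prove the main result, Theorem~\ref{thm:main}, which gives the sharp inequality
\[
\Lambda(\Omega,\alpha)\geq\min\big\{\Lambda(B(v),\alpha),\ \beta(v/2)\big\},\qquad v=\m(\Omega)<V(L),
\]
and its equality cases in $\M$. On the sphere, $v$ may exceed the volume of a hemisphere. Particular manifolds are discussed in \S\ref{sec:particular}, and the twisted eigenvalue and the resolvent in \S\ref{sec:connection}.

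\section{Differential properties and a volume inequality}\label{sec:volume}

The aim of this section is to compare $|h|$ at two radii on opposite sides of its pole. Except in Theorem~\ref{thm:compare}, we assume that $0<R<L/2$, which is no restriction when $\kappa\leq0$. We set
\[
\nu=n-1,\qquad\omega=\sqrt\lambda,\qquad\eps=\frac\kappa\lambda .
\]
If $\kappa>0$, then $\cs$ is the first eigenfunction of the hemisphere, with eigenvalue $n\kappa$, so $\lambda>n\kappa$. If $\kappa<0$, then $\lambda>\nu^2|\kappa|/4$ by McKean's bound and strict domain monotonicity \cite{Chavel}. In all cases, therefore,
\begin{equation}\label{eq:eps}
-\frac4{\nu^2}<\eps<\frac1n .
\end{equation}

\subsection{Pr\"ufer angle}

We use the variables
\[
x=\frac{\cs(r)}{\omega\sn(r)},\qquad t=\tan\theta=\frac{\omega\varphi(r)}{\varphi'(r)}=-\frac{\omega}{h(r)},\qquad s=\nu\sin\theta\cos\theta=\frac{\nu t}{1+t^2},
\]
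with $|\theta|<\pi/2$. Since $\cs^2+\kappa\sn^2=1$, we have
\begin{equation}\label{eq:x}
x^2+\eps=\frac1{\lambda\sn^2(r)}>0\qquad\text{and}\qquad x'=-\omega(x^2+\eps).
\end{equation}
The expansion $\varphi=1-\lambda r^2/(2n)+O(r^4)$ gives, as $r\to0$,
\begin{equation}\label{eq:origin}
t=-\frac n{\omega r}+O(r),\qquad x=\frac1{\omega r}+O(r),\qquad s=O(r),\qquad 1+sx\to\frac1n .
\end{equation}
The next result contains the monotonicity of $h^2$ obtained in \cite{BRS}. We give a short proof in the form that we need.

\begin{proposition}\label{prop:angle}
The function $\varphi'$ has a first positive zero $R'\in(R,L)$. The angle $\theta$ is a diffeomorphism from $(0,R')$ onto $(-\pi/2,\pi/2)$, with $\theta(R)=0$ and
\begin{equation}\label{eq:theta}
\theta'=\omega(1+sx)>0 .
\end{equation}
\end{proposition}

\begin{proof}
If $\kappa\leq0$, then $y=A^{1/2}\varphi$ satisfies $y''+(\lambda-\nu^2|\kappa|/4+o(1))y=0$ as $r\to\infty$. So $\varphi$ oscillates and $\varphi'$ has a zero.

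If $\kappa>0$, suppose that $f=-\varphi'$ is positive on $(0,L)$. It solves $(Af')'+(\lambda-\nu/\sn^2)Af=0$, and $\sn$ solves the same equation with $n\kappa$ in place of $\lambda$. Thus $W=A(f'\sn-f\cs)$ satisfies $W(0)=0$ and $W'=-(\lambda-n\kappa)Af\sn<0$. Since $(f/\sn)'=W/(A\sn^2)$ and $1/(A\sn^2)$ is not integrable at $L$, we get $f/\sn\to-\infty$, a contradiction.

On $(0,R')$ the function $\varphi$ decreases. Hence $\theta$ has the sign of $r-R$, and it tends to $-\pi/2$ at $0$ and to $\pi/2$ at $R'$. Equation \eqref{eq:phi} gives $t'=\omega(1+t^2)+\nu\omega xt$, which is the identity in \eqref{eq:theta}.

It remains to show that $E=1+sx$ is positive. At a zero of $E$ we have $s\neq0$ and $\theta'=0$, so $E'=-s\omega(x^2+\eps)$. This is positive for $r<R$ and negative for $r>R$. As $E\to1/n$ at $0$, there can be no first zero in $(0,R)$. As $E(R)=1$ and $E\to1$ at $R'$, there can be no last zero in $(R,R')$.
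\end{proof}

\subsection{Differential properties}

From now on $\theta$ is the independent variable, and a dot denotes $\dd/\dd\theta$. We define
\[
a=\frac{x}{1+sx},\qquad b=\frac1{1+sx},\qquad N=\dot V=\frac{Ab}{\omega},
\]
so that $b=1-sa$ and $\dot r=b/\omega$. The auxiliary function is
\begin{equation}\label{eq:Psi}
\Psi=t+a-\eps sb=t+\frac{x-\eps s}{1+sx}.
\end{equation}
For $\theta\in(0,\pi/2)$, the subscripts $+$ and $-$ indicate values at $\theta$ and at $-\theta$, while $t$ and $s$ without a subscript are evaluated at $\theta$. Note that $1+\eps s^2>0$, by \eqref{eq:eps} and $|s|\leq\nu/2$.

\begin{proposition}\label{prop:diff}
For $0<\theta<\pi/2$,
\begin{equation}\label{eq:factor}
\frac{\dd}{\dd\theta}\log\frac{N_+}{N_-}=s\,(a_++a_-)\,(\Psi_+-\Psi_-).
\end{equation}
For $|\theta|<\pi/2$, the function $\Psi$ satisfies
\begin{equation}\label{eq:ode}
(1+t^2)(1+\eps s^2)\,\dot\Psi=G(t,\Psi),
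\end{equation}
where
\begin{equation}\label{eq:G}
G(t,y)=(1-n\eps)\big(1-(n-2)t^2\big)-y^2\big(n+(2n-1)t^2\big)+ty\big(2n+\nu\eps+\nu y^2+(n+1)t^2\big).
\end{equation}
Moreover, $\Psi\to0$ as $\theta\to-\pi/2$, $\Psi(0)>0$, and $\Psi\to+\infty$ as $\theta\to\pi/2$.
\end{proposition}

\begin{proof}
By \eqref{eq:x} and \eqref{eq:theta}, we have $\dot x=-b(x^2+\eps)$ and $\dot A/A=\nu a$. Also $\dot s=\nu\cos2\theta$. Using $\nu(1-\cos2\theta)=2st$, we find
\[
\frac{\dot N}{N}=\nu a-b(\dot sx+s\dot x)=s\,(2ta+a^2+\eps b^2).
\]
Since $s$ and $t$ are odd in $\theta$, this gives
\[
\frac{\dd}{\dd\theta}\log\frac{N_+}{N_-}=s\Big(2t(a_++a_-)+a_+^2-a_-^2+\eps(b_+^2-b_-^2)\Big).
\]
From $b_+=1-sa_+$ and $b_-=1+sa_-$ we get
\begin{equation}\label{eq:bdiff}
b_+-b_-=-s(a_++a_-).
\end{equation}
The expression in large brackets is therefore $(a_++a_-)\big(2t+a_+-a_--\eps s(b_++b_-)\big)$, which proves \eqref{eq:factor}.

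Next put $q=\Psi-t=(x-\eps s)/(1+sx)$. Direct computation gives
\[
q^2+\eps=b^2(x^2+\eps)(1+\eps s^2),\qquad b=\frac{1-sq}{1+\eps s^2},\qquad
\frac{\partial q}{\partial x}=\frac{q^2+\eps}{x^2+\eps},\qquad
\frac{\partial q}{\partial s}=-\frac{q^2+\eps}{1+\eps s^2}.
\]
By the chain rule,
\[
\dot q=-\frac{(q^2+\eps)(1-sq+\nu\cos2\theta)}{1+\eps s^2}.
\]
Now $\dot t=1+t^2$, and
\[
(1+t^2)(1-sq+\nu\cos2\theta)=n+t^2-\nu t\Psi,\qquad (1+t^2)^2(1+\eps s^2)=(1+t^2)^2+\eps\nu^2t^2 .
\]
Hence \eqref{eq:ode} holds with
\[
G(t,y)=(1+t^2)^2+\eps\nu^2t^2-\big((y-t)^2+\eps\big)(n+t^2-\nu ty).
\]
Expanding this, and using $\nu^2-1=n(n-2)$, gives \eqref{eq:G}.

For the limits, the identity $ts=\nu-\nu/(1+t^2)$ yields
\[
(1+sx)\Psi=t+nx-\frac{\nu x}{1+t^2}-\eps s .
\]
By \eqref{eq:origin}, $\Psi=O(r)$ as $r\to0$. At $\theta=0$ we have $\Psi=x(R)$, which is positive because $R<L/2$. As $r\to R'$ we have $t\to+\infty$ and $s\to0$, while $x$ stays bounded, so $\Psi\to+\infty$.
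\end{proof}

\subsection{Volume inequality}

We can now state the inequality on which everything else rests.

\begin{theorem}\label{thm:volume}
Let $n\geq2$, $\kappa\in\R$ and $0<R<L/2$. If $0<r_-<R<r_+<R'$ and $h(r_-)+h(r_+)=0$, then
\[
V(r_-)+V(r_+)>2V(R).
\]
Moreover, $V(R')>2V(R)$.
\end{theorem}

The restriction on $R$ cannot be dropped. For a hemisphere, $\varphi=\cs$ and $h$ is odd about $R$, so that $V(r_-)+V(r_+)=2V(R)$ identically. In that case both $a_++a_-$ and $\Psi_+-\Psi_-$ vanish. We prove the theorem by showing that each of these factors in \eqref{eq:factor} is positive when $R<L/2$, starting with the second.

\begin{lemma}\label{lem:Psi}
For $0<\theta<\pi/2$, we have $\Psi(\theta)>\Psi(-\theta)$.
\end{lemma}

\begin{proof}
By \eqref{eq:eps}, $1-n\eps>0$ and $2n+\nu\eps>2n-4/\nu\geq0$. We read off from \eqref{eq:G} that, for $y>0$,
\begin{equation}\label{eq:signs}
\partial_tG(t,y)>0\ \text{ and }\ \partial_yG(t,y)<0\ \text{ if } t\leq0,\qquad\qquad G(t,y)>G(-t,y)\ \text{ if } t>0 .
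\end{equation}
Put $\gamma(\theta)=G(t,\Psi(\theta))$, which has the same sign as $\dot\Psi$.

\smallskip
\emph{Step 1: if $\theta\leq0$ and $\Psi(\theta)>0$, then $\gamma(\theta)>0$.}
At any $\theta\leq0$ where $\Psi>0$ and $\gamma\leq0$, \eqref{eq:signs} gives
\[
\dot\gamma=(1+t^2)\,\partial_tG+\dot\Psi\,\partial_yG>0 .
\]
Suppose that $\theta_0$ is such a point. Let $(\theta_1,\theta_0)$ be the largest interval with right endpoint $\theta_0$ on which $\Psi>0$ and $\gamma<0$. It is nonempty, and on it $\Psi$ decreases and $\gamma$ increases. If $\theta_1>-\pi/2$, then $\Psi(\theta_1)>0$ and $\gamma(\theta_1)<0$, against maximality. So $\Psi>\Psi(\theta_0)>0$ on $(-\pi/2,\theta_0)$. This contradicts $\Psi\to0$ at $-\pi/2$.

\smallskip
\emph{Step 2: $\Psi>0$ on $[0,\pi/2)$.}
The function $\Psi$ is positive at $0$ and near $\pi/2$. If it vanishes in between, it has a first zero $\theta_1$ and a last zero $\theta_2$ there, with $\dot\Psi(\theta_1)\leq0\leq\dot\Psi(\theta_2)$. Since $G(t,0)=(1-n\eps)(1-(n-2)t^2)$, we obtain
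\[
(n-2)\tan^2\theta_2\leq1\leq(n-2)\tan^2\theta_1 .
\]
Thus $n>2$, $\theta_1=\theta_2$ and $\dot\Psi(\theta_1)=0$, and $\Psi$ is positive on both sides of $\theta_1$. But differentiating \eqref{eq:ode} at $\theta_1$ gives
\[
(1+\eps s^2)\,\ddot\Psi=\partial_tG(t,0)=-2(1-n\eps)(n-2)t<0,
\]
which is impossible at a minimum.

\smallskip
\emph{Step 3.}
The difference $\delta=\Psi_+-\Psi_-$ vanishes at $0$, and $\dot\delta(0)=2\dot\Psi(0)>0$ by Step 1. Suppose that $\delta$ has a first positive zero $\theta$, and let $y=\Psi(\theta)=\Psi(-\theta)$. Then $y>0$ by Step 2. Hence $G(-t,y)>0$ by Step 1, and $G(t,y)>0$ by \eqref{eq:signs}. It follows that
\[
\dot\delta(\theta)=\frac{G(t,y)+G(-t,y)}{(1+t^2)(1+\eps s^2)}>0,
\]
whereas $\dot\delta\leq0$ at a first zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
Since $h=-\omega\cot\theta$, the pairs of radii in the statement are exactly $r_\pm=r(\pm\theta)$ with $0<\theta<\pi/2$. For such a pair,
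\[
a_++a_-=b_+b_-(x_++x_-)=\frac{b_+b_-\sn(r_++r_-)}{\omega\sn(r_+)\sn(r_-)},
\]
which is positive whenever $r_++r_-<L$. By \eqref{eq:bdiff}, the derivative of $r_++r_-$ is $-s(a_++a_-)/\omega$. So this sum decreases as long as it is less than $L$. It starts at $2R<L$, and hence $a_++a_->0$ for all $\theta\in(0,\pi/2)$.

By \eqref{eq:factor} and Lemma~\ref{lem:Psi}, the ratio $N_+/N_-$ increases strictly from its value $1$ at $\theta=0$. Therefore
\[
V(r_+)+V(r_-)-2V(R)=\int_0^\theta\big(N(\vartheta)-N(-\vartheta)\big)\,\dd\vartheta
\]
is positive and increasing in $\theta$. Letting $\theta\to\pi/2$ gives $V(R')>2V(R)$.
\end{proof}

To treat large subsets of the sphere we also need $R\geq L/2$. The following statement covers all radii.

\begin{theorem}\label{thm:compare}
Let $0<R<\rho<L$ with $V(\rho)\leq2V(R)$. Then $\varphi'<0$ on $(0,\rho]$, so that $h>0$ on $(0,R)$ and $h<0$ on $(R,\rho]$. If $0<r_-<R<r_+$ and $V(r_-)+V(r_+)=V(\rho)$, then
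\begin{equation}\label{eq:compare}
0<h(r_-)<-h(r_+).
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that $R<L/2$. Theorem~\ref{thm:volume} gives $\rho<R'$, which proves the first assertion. Let $\tilde r\in(R,R')$ be the radius at which $\theta(\tilde r)=-\theta(r_-)$. Then
\[
V(r_-)+V(\tilde r)>2V(R)\geq V(r_-)+V(r_+),
\]
so $r_+<\tilde r$. As $-h=\omega\cot\theta$ decreases on $(R,R')$, we get $-h(r_+)>-h(\tilde r)=h(r_-)$.

Suppose now that $\kappa>0$ and $R\geq L/2$, so that $\lambda\leq n\kappa$. The Wronskian $W=A(\varphi'\cs-\varphi\cs')$ satisfies
\[
W'=(n\kappa-\lambda)A\varphi\cs,\qquad W(0)=0,\qquad W(R)=A(R)\varphi'(R)\cs(R)\geq0 .
\]
On $(0,L/2)$ we have $\varphi\cs>0$, hence $W\geq0$ and $h\leq\kappa\sn/\cs$. To the right of $R$, as long as $\varphi<0$, we again have $\varphi\cs>0$ and $W\geq0$. This gives $-h\geq\kappa\sn/|\cs|>0$, and in particular $\varphi'<0$. So $\varphi$ never returns to zero, and these inequalities hold throughout $(R,L)$.

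Finally, $V(r_-)+V(r_+)<V(L)$ means that $r_-<L-r_+$, and $L-r_+<L/2$. Since $\sn/\cs$ increases on $(0,L/2)$,
\[
h(r_-)\leq\frac{\kappa\sn(r_-)}{\cs(r_-)}<\frac{\kappa\sn(L-r_+)}{\cs(L-r_+)}=\frac{\kappa\sn(r_+)}{|\cs(r_+)|}\leq-h(r_+).\qedhere
\]
\end{proof}

Together with $h(0)=0$, Theorem~\ref{thm:compare} shows that \eqref{eq:system} has no solution. The condition as originally printed in \cite{KK} has $Ah^2$ in place of $h^2$ (see \cite{BRS}). That version follows too, because $r_-<r_+<L-r_-$ implies $A(r_-)<A(r_+)$.

\section{Characterisation of the optimal domains}\label{sec:optimal}

We now turn to the eigenvalue \eqref{eq:Lambda}. We first describe it on a single ball, then compare one ball with two, and obtain the saturation theorem by symmetrisation. The reduction to two balls follows \cite{FH,BFNT,KK}. For a given $\lambda$ we write
\[
Q(w)=\int|\nabla w|^2-\lambda\int w^2,
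\]
and $Q(\cdot,\cdot)$ denotes the associated bilinear form.

\subsection{Explicit expression for a ball}\label{sec:explicit}

Let $R$ and $\rho$ be as in Theorem~\ref{thm:compare}, and let $\lambda=\lambda_1(B_R)$. For $r\in(0,\rho]\setminus\{R\}$, the radial function
\[
z_r=\frac1\lambda\left(\frac{\varphi}{\varphi(r)}-1\right)\in H^1_0(B_r)
\]
solves $-\Delta z_r-\lambda z_r=1$. Thus $Q(z_r,w)=\int w$ for every $w\in H^1_0(B_r)$. By \eqref{eq:phi},
\begin{equation}\label{eq:T}
T(r):=\int_{B_r}z_r=Q(z_r)=\frac{A(r)h(r)-\lambda V(r)}{\lambda^2}.
\end{equation}
Since $(Ah)'=A(\lambda+h^2)$, we have
\begin{equation}\label{eq:Tprime}
T(0^+)=0\qquad\text{and}\qquad T'=\frac{Ah^2}{\lambda^2}.
\end{equation}
A formula of this kind is the origin of \eqref{eq:system}; see \cite{KK,BRS}. It shows that $T>0$ on $(0,R)$. On $(R,\rho]$ we have $h<0$, so $T<0$ there by \eqref{eq:T}.

\begin{proposition}\label{prop:ball}
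For $r\in(0,\rho]\setminus\{R\}$ and $w\in H^1_0(B_r)$,
\[
Q(w)\geq\frac1{T(r)}\left(\int_{B_r}w\right)^2,
\]
with equality if and only if $w$ is a multiple of $z_r$.
\end{proposition}

\begin{proof}
Write $w=cz_r+w_0$, where $c=T(r)^{-1}\int w$. Then $\int w_0=0$, so $Q(z_r,w_0)=0$ and $Q(w)=T(r)^{-1}(\int w)^2+Q(w_0)$. We must show that $Q(w_0)>0$ if $w_0\neq0$. For $r<R$ this holds because $\lambda<\lambda_1(B_r)$.

For $r>R$, suppose that $w_0\neq0$ and $Q(w_0)\leq0$. Then $Q\leq0$ on the plane spanned by $z_r$ and $w_0$, so $\lambda_2(B_r)\leq\lambda$. Now separate variables and apply Sturm's oscillation theorem. Since $\varphi$ has exactly one zero in $(0,r]$, exactly one radial eigenvalue is at most $\lambda$. For spherical harmonics of degree one, the regular solution of the radial equation is $\varphi'$, which has no zero in $(0,r]$. So all the eigenvalues of degree one exceed $\lambda$, and those of higher degree are larger still. Hence $\lambda_2(B_r)>\lambda$, a contradiction.
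\end{proof}

For $0<v<V(L)$, choose $R$ and $\rho$ with $V(\rho)=2V(R)=v$, so that $\lambda=\beta(v/2)$. With $h$ and $T$ computed for this $\lambda$, we define the \emph{critical value}
\begin{equation}\label{eq:alphac}
\alpha_c(v)=-\frac1{T(\rho)}=\frac{\beta(v/2)^2}{v\,\beta(v/2)-A(\rho)h(\rho)}>0 .
\end{equation}

\begin{proposition}\label{prop:critical}
The difference $\Lambda(B(v),\alpha)-\beta(v/2)$ has the same sign as $\alpha-\alpha_c(v)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:ball}, $Q(w)+\alpha(\int w)^2\geq(\alpha-\alpha_c(v))(\int w)^2$ on $H^1_0(B_\rho)$, with equality exactly for the multiples of $z_\rho$. Since $\int z_\rho\neq0$, the claim follows.
\end{proof}

\subsection{Saturation}\label{sec:saturation}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\geq2$ and $\kappa\in\R$, and let $(M,\m)$ satisfy \eqref{eq:iso}. Let $\Omega\subset M$ be a bounded open set with $v=\m(\Omega)\in(0,V(L))$. Then, for every $\alpha\in\R$,
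\begin{equation}\label{eq:main}
\Lambda(\Omega,\alpha)\geq\min\big\{\Lambda(B(v),\alpha),\beta(v/2)\big\}=
\begin{cases}
\Lambda(B(v),\alpha)&\text{if }\alpha\leq\alpha_c(v),\\
\beta(v/2)&\text{if }\alpha\geq\alpha_c(v).
\end{cases}
\end{equation}
When $M=\M$, equality is attained by a ball if $\alpha\leq\alpha_c(v)$, and by the union of two disjoint equal balls if $\alpha\geq\alpha_c(v)$. Every set attaining equality in $\M$ is, up to a null set, one of these.
\end{theorem}

The proof uses Section~\ref{sec:volume} through the following superadditivity of $T$ across its pole.

\begin{lemma}\label{lem:super}
Let $R$ and $\rho$ be as in Theorem~\ref{thm:compare}. If $0<r_2<R<r_1$ and $V(r_1)+V(r_2)=V(\rho)$, then
\[
T(r_1)+T(r_2)<T(\rho)<0 .
\]
\end{lemma}

\begin{proof}
Put $v_i=V(r_i)$ and $g=(h\circ V^{-1})^2$. By \eqref{eq:Tprime},
\[
T(\rho)-T(r_1)-T(r_2)=\frac1{\lambda^2}\int_0^{v_2}\big(g(v_1+\xi)-g(v_2-\xi)\big)\,\dd\xi .
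\]
For $0<\xi<v_2$, the volumes $v_1+\xi$ and $v_2-\xi$ lie on opposite sides of $V(R)$ and add up to $V(\rho)$. So the integrand is positive by \eqref{eq:compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The identity in \eqref{eq:main} is Proposition~\ref{prop:critical}. Two disjoint balls of volume $v/2$ exist in $\M$ because $v<V(L)$. For $\alpha\geq0$, the eigenvalue of their union is at least $\beta(v/2)$, and the difference of their first eigenfunctions attains this value. Hence the sets in the statement give equality.

Let $u$ be a minimiser in \eqref{eq:Lambda}, put $\lambda=\Lambda(\Omega,\alpha)$, and assume that
\begin{equation}\label{eq:assume}
\lambda\leq\min\big\{\Lambda(B(v),\alpha),\beta(v/2)\big\}.
\end{equation}
We show that equality holds in \eqref{eq:assume}, and we identify $\Omega$ when $M=\M$.

\smallskip
\emph{Case 1: $\alpha\leq0$, or $u$ does not change sign.}
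Replacing $u$ by $|u|$ does not increase the quotient in \eqref{eq:Lambda}. By \eqref{eq:PS}, neither does replacing $|u|$ by $|u|^*\in H^1_0(B(v))$. Hence $\lambda\geq\Lambda(B(v),\alpha)$. So equality holds in \eqref{eq:assume}, and $\alpha\leq\alpha_c(v)$.

It also follows that equality holds in \eqref{eq:PS} for $w=|u|$, and that $|u|^*$ is a minimiser on $B(v)$. By \eqref{eq:EL}, $|u|^*$ is real analytic in $B(v)$, so it cannot vanish on an annulus. Thus $\m\{u\neq0\}=v$. If $M=\M$, then $\{u\neq0\}$, and with it $\Omega$, is a ball up to a null set.

\smallskip
\emph{Case 2: $\alpha>0$ and $u$ changes sign.}
We may assume that $\m\{u<0\}\leq\m\{u>0\}$. Put $v_2=\m\{u<0\}$ and $v_1=v-v_2$, so that $0<v_2\leq v/2\leq v_1$. Let $w_1\in H^1_0(B(v_1))$ and $w_2\in H^1_0(B(v_2))$ be the rearrangements of the positive and negative parts of $u$, and let $I_i=\int w_i>0$. By \eqref{eq:PS},
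\begin{equation}\label{eq:twoballs}
0=Q(u)+\alpha\left(\int_\Omega u\,\dd\m\right)^2\geq Q(w_1)+Q(w_2)+\alpha(I_1-I_2)^2 .
\end{equation}

Suppose that $\lambda>\beta(v_1)$. Since $\lambda\leq\beta(v/2)$, there is a radius $R$ with $\lambda=\lambda_1(B_R)$ and
\[
v_2<\frac v2\leq V(R)<v_1 .
\]
Let $V(r_i)=v_i$ and $V(\rho)=v$, and write $T_i=T(r_i)$. Then $T_1<0<T_2$, and Lemma~\ref{lem:super} gives $T_1+T_2<T(\rho)<0$. Testing the inequality $\lambda\leq\Lambda(B(v),\alpha)$ with $z_\rho$ gives $T(\rho)+\alpha T(\rho)^2\geq0$. Therefore
\[
\alpha+\frac1{T_1+T_2}>\alpha+\frac1{T(\rho)}\geq0 .
\]
By \eqref{eq:twoballs} and Proposition~\ref{prop:ball},
\[
0\geq\frac{I_1^2}{T_1}+\frac{I_2^2}{T_2}+\alpha(I_1-I_2)^2
=\frac{(I_1T_2+I_2T_1)^2}{T_1T_2(T_1+T_2)}+\left(\alpha+\frac1{T_1+T_2}\right)(I_1-I_2)^2 .
\]
Both squares on the right have positive coefficients, so both vanish. Then $I_1=I_2$ and $I_1(T_1+T_2)=0$, which is impossible.

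Hence $\lambda\leq\beta(v_1)\leq\beta(v_2)$. The three terms on the right of \eqref{eq:twoballs} are now nonnegative, so they all vanish. From $Q(w_2)=0$ we get $\lambda\geq\beta(v_2)$. Consequently $v_1=v_2=v/2$ and $\lambda=\beta(v/2)$. So equality holds in \eqref{eq:assume}, and $\alpha\geq\alpha_c(v)$.

Moreover, the sets $\{u>0\}$ and $\{u<0\}$ both have measure $v/2$, and equality holds in \eqref{eq:PS} for both parts of $u$. If $M=\M$, each of these sets is a ball up to a null set, and together they fill $\Omega$ up to a null set.
\end{proof}

For $M=\M$ with $\kappa\neq0$, Theorem~\ref{thm:main} proves \cite[Conjecture~5.2]{KK}.

\subsection{Particular cases: curvature bounds and explicit critical values}\label{sec:particular}

Besides $\M$, hypothesis \eqref{eq:iso} covers the following manifolds.

\emph{Positive Ricci curvature.} If $\Ric\geq(n-1)\kappa>0$ and $\m$ is normalised by $\m(M)=V(L)$, then \eqref{eq:iso} is the L\'evy--Gromov inequality \cite[Appendix~C]{Gromov}. So \eqref{eq:main} holds for every open set of less than full measure. Equality in \eqref{eq:main} forces $M$ to be the round sphere $\M$. Indeed, both cases of the proof above produce a nonzero function attaining equality in \eqref{eq:PS}, and Mondino and Semola \cite{MS} showed that this happens only on the round sphere.

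\emph{Nonnegative Ricci curvature.} Let $M$ be noncompact, with $\Ric\geq0$ and positive asymptotic volume ratio, and let $\m$ be the volume divided by that ratio. Then \eqref{eq:iso} holds with $\kappa=0$ by Brendle's theorem \cite{Brendle}.

\emph{Cartan--Hadamard manifolds.} Let $M$ be simply connected with sectional curvature at most $\kappa\leq0$, and let $\m$ be the volume. Then \eqref{eq:iso} is the generalised Cartan--Hadamard conjecture. It is classical for $n=2$, and it was proved by Kleiner \cite{Kleiner} for $n=3$ and by Croke \cite{Croke} for $n=4$ and $\kappa=0$. Proofs in all dimensions appear in the recent preprints \cite{OpenAI,ADNR}. We rely on these preprints only for the application of \eqref{eq:main} to this class in the remaining cases.

The critical value \eqref{eq:alphac} is explicit through \eqref{eq:h}, and it simplifies in two situations. If $\kappa=0$, let $j$ be the first positive zero of the Bessel function $J_{n/2-1}$ and put $\zeta=2^{1/n}j$. Then
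\[
\alpha_c(v)=\frac{\beta(v/2)}{v}\,\frac{\zeta J_{n/2-1}(\zeta)}{\zeta J_{n/2-1}(\zeta)-nJ_{n/2}(\zeta)},
\]
and Theorem~\ref{thm:main} reduces in $\R^n$ to the theorem of \cite{BFNT}. If $n=3$, then $\varphi(r)$ is a multiple of $\sin(\pi r/R)/\sn(r)$ for every $\kappa$. The quantities in \eqref{eq:alphac} are then elementary:
\[
\beta(v/2)=\frac{\pi^2}{R^2}-\kappa,\qquad h(\rho)=\frac{\cs(\rho)}{\sn(\rho)}-\frac\pi R\cot\frac{\pi\rho}R .
\]

\subsection{Connection with the twisted eigenvalue and the resolvent}\label{sec:connection}

Throughout this subsection, $M$, $\Omega$ and $v$ are as in Theorem~\ref{thm:main}. By the min-max principle, $\lambda_2(\Omega)\geq\lambda^T(\Omega)\geq\Lambda(\Omega,\alpha)$ for every $\alpha$. Taking $\alpha=\alpha_c(v)$ gives a curved form of the inequality of \cite{FH}, which contains the Hong--Krahn--Szeg\H{o} inequality.

\begin{corollary}
We have $\lambda_2(\Omega)\geq\lambda^T(\Omega)\geq\beta(v/2)$.
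\end{corollary}

When $\Ric\geq(n-1)\kappa>0$, this is a Poincar\'e inequality for functions of mean zero supported in a set of measure $v$. Its constant decreases to Lichnerowicz's constant $n\kappa$ as $v\to V(L)$.

Theorem~\ref{thm:main} can also be read as a comparison of Stieltjes transforms. Let $e_1,e_2,\dots$ be an orthonormal basis of Dirichlet eigenfunctions of $\Omega$. For $\lambda$ outside the spectrum, put
\[
S_\Omega(\lambda)=\int_\Omega(-\Delta-\lambda)^{-1}1\,\dd\m=\sum_{j\geq1}\frac{\left(\int_\Omega e_j\,\dd\m\right)^2}{\lambda_j(\Omega)-\lambda}.
\]
Saint-Venant's inequality for the torsional rigidity says that $S_\Omega(0)\leq S_{B(v)}(0)$. The same inequality holds beyond the first pole.

\begin{corollary}
If $\lambda_1(\Omega)<\lambda\leq\beta(v/2)$ and $\lambda$ is not a Dirichlet eigenvalue of $\Omega$, then
\[
S_\Omega(\lambda)\leq S_{B(v)}(\lambda)<0 .
\]
\end{corollary}

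\begin{proof}
The case $\alpha=0$ of \eqref{eq:main} gives $\lambda>\beta(v)$. So $\lambda=\lambda_1(B_R)$ with $v/2\leq V(R)<v$, and $S_{B(v)}(\lambda)=T(\rho)<0$, where $V(\rho)=v$. For $\alpha=-1/T(\rho)$, Proposition~\ref{prop:ball} gives $\Lambda(B(v),\alpha)=\lambda$. By \eqref{eq:main},
\begin{equation}\label{eq:QOmega}
Q(u)\geq\frac1{T(\rho)}\left(\int_\Omega u\,\dd\m\right)^2\qquad\text{for all }u\in H^1_0(\Omega).
\end{equation}
Let $z=(-\Delta-\lambda)^{-1}1$ on $\Omega$ and $S=S_\Omega(\lambda)=Q(z)$. Let $e\geq0$ be a first eigenfunction with integral $1$, so that $Q(e)<0$ and $Q(e,z)=1$.

If $S>0$, then $Se-z$ has mean zero and $Q(Se-z)=S^2Q(e)-S<0$. If $S=0$, then $e-cz$ has integral $1$ and $Q(e-cz)=Q(e)-2c\to-\infty$ as $c\to\infty$. Both alternatives contradict \eqref{eq:QOmega}, so $S<0$. Taking $u=z$ in \eqref{eq:QOmega} gives $S\geq S^2/T(\rho)$, that is, $S\leq T(\rho)$.
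\end{proof}

\subsection*{Concluding remarks.}

Saturation takes the same form in every space of constant curvature, for all dimensions $n\geq2$ and all volumes. The dimension and the curvature enter the decisive step only through the polynomial \eqref{eq:G} and the bounds \eqref{eq:eps}, and no formula for special functions is needed.

We have not classified the equality cases on Cartan--Hadamard manifolds. Nor have we estimated the deficit in \eqref{eq:main} by the distance of $\Omega$ from the optimal sets. At $\alpha=\alpha_c(v)$, such an estimate would have to allow for both optimal shapes. It would also be interesting to know whether the factorisation \eqref{eq:factor} has an analogue for the $p$-Laplacian.

\end{document}
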